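\documentclass[reqno,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\bbD}{\mathbb D}
\newcommand{\bbT}{\mathbb T}
\newcommand{\fA}{\mathfrak A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\Sz}{\mathbf{Sz}}
\newcommand{\HSz}{\mathbf{HS}}
\newcommand{\GI}{\mathbf{GI}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Verblunsky coefficients of Helson--Szeg\H o weights and uniqueness in CMV inverse scattering}
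\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Golinskii, Kheifets, Peherstorfer and Yuditskii asked for a description of the Helson--Szeg\H o class in terms of Verblunsky coefficients. We prove that it is given by a Muckenhoupt condition on the transfer matrices, averaged both in the index and in the spectral parameter. For Coulomb decay the condition says that these matrices grow with an exponent below $1/2$, and for monotone coefficients it takes a closed form. No norm condition can replace it, because the class is not star-shaped. We also solve the inverse scattering problem whenever the series of the Strong Szeg\H o Theorem diverges at most logarithmically. The solution is then unique if and only if the Szeg\H o recurrence has no square summable solution, and all solutions are obtained by moving finitely many zeros of the weight along the circle. Both statements fail for every faster rate of divergence.
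\end{abstract}

\section{Introduction}

A sequence $\{a_n\}_{n\ge0}$ in the open unit disk $\bbD$ determines the CMV matrix
$$
\fA=(\Theta_0\oplus\Theta_2\oplus\cdots)(1\oplus\Theta_1\oplus\Theta_3\oplus\cdots),\qquad
\Theta_n=\begin{bmatrix}\bar a_n&\rho_n\\ \rho_n&-a_n\end{bmatrix},
$$
where $\rho_n=\sqrt{1-|a_n|^2}$. Its spectral measure $d\sigma=w\,dm+d\sigma_s$ at the first basis vector is the probability measure on the unit circle $\bbT$ with Verblunsky coefficients $a_n$. Here $dm$ is the normalized Lebesgue measure. The Szeg\H o recurrence is carried by the transfer matrices
$$
T_{k,n}(t)=B_{n-1}(t)\cdots B_k(t),\quad k\le n,\qquad
B_j(t)=\frac1{\rho_j}\begin{bmatrix}t&-\bar a_j\\-a_jt&1\end{bmatrix}.
$$
We put $T_{n,k}=T_{k,n}^{-1}$ and $T_n=T_{0,n}$.

We write $\fA\in\Sz$ if $\sum|a_n|^2<\infty$, equivalently $\log w\in L^1$. Then $w=|D|^2$ for an outer function $D$ with $D(0)>0$, and $\fA$ has the scattering function $s=D/\bar D$. We regard $s$ as defined up to a constant unimodular factor.\footnote{In \cite{GKPY1} this factor is carried by an extra parameter $a_{-1}\in\bbT$. The coefficients there differ from ours by conjugation and a common unimodular factor, which affects none of the three classes.} The Faddeev--Marchenko problem is to recover $\fA$ from $s$. Golinskii, Kheifets, Peherstorfer and Yuditskii \cite{GKPY1} organized it around three classes, $\GI\subset\HSz\subset\Sz^{reg}$:
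\begin{itemize}
\item $\fA\in\Sz^{reg}$ if $\fA\in\Sz$, $\sigma_s=0$, and no other absolutely continuous Szeg\H o measure has the same scattering function;
\item $\fA\in\HSz$ if $\sigma_s=0$ and $w$ is a Helson--Szeg\H o weight; they proved that this is equivalent to the boundedness of the transformation operator;
\item $\fA\in\GI$ if $\sum n|a_n|^2<\infty$.
\end{itemize}
Only the smallest class is given by a condition on the coefficients. The corresponding question for $\HSz$ is posed in \cite[Remark 5.6]{GKPY1}. This paper studies the two larger classes from the side of the coefficients.

Let $|I|=m(I)$ and $\langle g\rangle_I=|I|^{-1}\int_Ig\,dm$ for an arc $I$. By the Helson--Szeg\H o and Hunt--Muckenhoupt--Wheeden Theorems \cite{Gar}, the Helson--Szeg\H o weights are those of the class $A_2$, defined by $\sup_I\langle w\rangle_I\langle w^{-1}\rangle_I<\infty$. Our first result is a counterpart of this condition.

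\begin{theorem}\label{thHS}
For an arbitrary sequence $\{a_n\}\subset\bbD$ we have $\fA\in\HSz$ if and only if
\begin{equation}\label{M}
\sup_{1\le N\le M}\ \sup_{|I|=1/N}\ \frac1{NM}\sum_{k<N}\sum_{n<M}\big\langle\|T_{k,n}\|^2\big\rangle_I<\infty .
\end{equation}
\end{theorem}

The earlier descriptions of $\HSz$ \cite{GKPY2,DFK} ask for the boundedness, or the uniform invertibility, of large triangular matrices built from the $a_n$. Condition \eqref{M} is a testing condition on $2\times2$ matrices, and it can be evaluated. If $a_n=O(1/n)$, it means that $\|T_{k,n}\|\le C(n/k)^\gamma$ for some $\gamma<1/2$ (Theorem \ref{thC}). For nonnegative nonincreasing coefficients it becomes
$$
a_k+\dots+a_{n-1}\le\gamma\log(n/k)+C\qquad\text{for some }\gamma<1/2 .
$$
The closest precedent is the work of Bessonov and Denisov \cite{BD1,BD2}. They estimate the entropy of a measure by averages of transfer matrices at one value of the spectral parameter, and bounded entropy corresponds to the larger invariant $A_\infty$ class. Matrix $A_2$ weights were used in inverse scattering in \cite{VY}.

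The Strong Szeg\H o Theorem underlies uniqueness in $\GI$. We extend the theory to all matrices with
\begin{equation}\label{Gamma}
\Gamma:=\limsup_{N\to\infty}\frac1{\log N}\sum_{n<N}n|a_n|^2<\infty .
\end{equation}
This class contains every sequence with $a_n=O(1/n)$, and uniqueness does fail in it: the weights $|1-t|^4$ and $|1+t|^4$ have the same scattering function \cite{GKPY1}. Theorem \ref{thU} shows that moving zeros of the weight, as in this example, is the only source of nonuniqueness. At most $4\Gamma$ double zeros can be moved. Moreover, $\fA\in\Sz^{reg}$ if and only if no sequence $T_n(\xi)v$ with $\xi\in\bbT$, $v\ne0$ is square summable.

The direct problem for the class \eqref{Gamma} was known: $\sigma_s$ is a finite sum of point masses, and $1/4$ is the threshold for their appearance \cite{DK,Dam}, \cite[Sect.~10.12]{Sim}. The logarithmic rate is optimal for our theorem (Proposition \ref{sharp}), as the Coulomb rate is for the absence of singular continuous spectrum \cite{Kis}. For general $\ell^2$ coefficients, uniqueness is the problem of exposed points of the unit ball of $H^1$ \cite{Sar,Pol}. We do not solve that problem, and give only a sufficient condition (Corollary \ref{carl}).

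Finally, to first order $\log w=2\Re\sum a_nt^{n+1}$. The Nehari Theorem therefore suggests a linear criterion, which would compare $\HSz$ with the condition $\sum a_nz^n\in BMO$. Theorem \ref{thN} refutes it in both directions, even for small coefficients. It also gives a sequence $\{a_n\}$ in $\HSz$ such that $\{a_n/2\}$ is not in $\HSz$.

\section{From Verblunsky coefficients to a matrix weight}

The facts on orthogonal polynomials that we use are in \cite[Ch.~1--3, 6]{Sim}. For $t\in\bbT$ the matrix $T_{k,n}(t)$ preserves the form $|x_1|^2-|x_2|^2$, and $|\det T_{k,n}|=1$. Hence $\|T_{k,n}\|=\|T_{n,k}\|\ge1$, and the Frobenius norm satisfies $\|T_{k,n}\|_F^2=\|T_{k,n}\|^2+\|T_{k,n}\|^{-2}$. Also
\begin{equation}\label{l1}
\log\|T_{k,n}(t)\|\le\sum_{k\le j<n}\artanh|a_j|,
\end{equation}
with equality if $t=1$ and all $a_j\ge0$.

For $\lambda\in\bbT$ let $\sigma_\lambda$ be the measure with coefficients $\lambda a_n$. Denote its density by $w_\lambda$ and its orthonormal polynomials by $\varphi_n^\lambda$, and put $\varphi_n=\varphi_n^1$. Passing to $\lambda a_n$ does not change the norms $\|T_{k,n}\|$. We have
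\begin{equation}\label{vl}
T_nv_\lambda=\begin{bmatrix}\varphi_n^\lambda\\ \bar\lambda(\varphi_n^{\lambda})^*\end{bmatrix},\qquad v_\lambda=\begin{bmatrix}1\\ \bar\lambda\end{bmatrix},
\end{equation}
where $p^*(z)=z^n\overline{p(1/\bar z)}$. Write
$$
R(z)=\int\frac{t+z}{t-z}\,d\sigma(t)=\frac{1+g(z)}{1-g(z)},\qquad R=w+i\tilde w\ \text{ on }\bbT .
$$
Then $w_\lambda=(1-|g|^2)/|1-\lambda g|^2$.

Let $\fA\in\Sz$ and $\tau_n=\sum_{j\ge n}|a_j|^2$. Szeg\H o's Theorem gives $D(0)\varphi_n^*(0)=\prod_{j\ge n}\rho_j$, whence
\begin{equation}\label{sz}
\int|D\varphi_n^*-1|^2dm+\int|\varphi_n|^2d\sigma_s=2-2\prod_{j\ge n}\rho_j\le2\tau_n .
\end{equation}
In this case $|g|<1$ a.e., and we define the matrix weight
$$
W=\frac1{1-|g|^2}\begin{bmatrix}1+|g|^2&-2\bar g\\-2g&1+|g|^2\end{bmatrix}.
$$
It satisfies
\begin{equation}\label{W}
\langle Wv_\lambda,v_\lambda\rangle=\frac2{w_\lambda},\qquad \tr W=\frac{1+|R|^2}{w}.
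\end{equation}

For arbitrary coefficients we put $H_N=\frac1N\sum_{n<N}T_n^*T_n$. On $2\times2$ Hermitian matrices the adjugate is linear and preserves the order, and $\adj(T_n^*T_n)=(T_n^*T_n)^{-1}$. Therefore
\begin{equation}\label{trace}
\frac1{NM}\sum_{k<N}\sum_{n<M}\|T_{k,n}\|_F^2=\tr(H_M\adj H_N).
\end{equation}
For $M=N$ the right side is $2\det H_N$, so $\det H_N\ge1$. Below $P[\cdot]$ is the Poisson integral, $\cF_N$ is the Fej\'er kernel, and $r_N=1-1/N$.

\begin{lemma}\label{lemW}
Let $\fA\in\Sz$. Then $T_n^*T_n\to W$ in measure. If $W\in L^1$, then
\begin{equation}\label{upper}
H_N(\xi)\le C\,P[W](r_N\xi),\qquad\xi\in\bbT .
\end{equation}
In this case, for every probability measure $\mu$ with bounded density and every real $c$,
\begin{equation}\label{det}
0\le\det\int W d\mu-\int w\,d\mu\int\frac{d\mu}w\le\int\frac{d\mu}w\int\frac{(\tilde w-c)^2}w\,d\mu .
\end{equation}
\end{lemma}

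\begin{proof}
The matrices $T_n^*T_n$ and $W$ are Hermitian with equal diagonal entries. Such matrices are determined, and ordered, by their quadratic forms on the vectors $v_\lambda$. By \eqref{sz}, $|\varphi_n^\lambda|^2\to1/w_\lambda$ in measure. With \eqref{vl} and \eqref{W} this proves the first claim.

Represent a polynomial $p$ of degree less than $N$ by the Dirichlet kernel. The Cauchy--Schwarz inequality gives
$$
|p(\xi)|^2\le N(\cF_N*w_\lambda^{-1})(\xi)\int|p|^2d\sigma_\lambda .
$$
The best constant in such an inequality is $\sum_{n<N}|\varphi_n^\lambda(\xi)|^2$. Hence $H_N\le\cF_N*W$. Since $\cF_N$ is at most a constant times the Poisson kernel at radius $r_N$, we get \eqref{upper}.

Mark by a prime the values at a second point of $\bbT$. A computation gives
$$
\tfrac12\tr(W\adj W')=1+\frac{2|g-g'|^2}{(1-|g|^2)(1-|g'|^2)}=\frac{w^2+w'^2+(\tilde w-\tilde w')^2}{2ww'} .
$$
Integrate against $\mu\times\mu$. The middle expression in \eqref{det} then equals $\frac12\iint(\tilde w-\tilde w')^2(ww')^{-1}d\mu\,d\mu$. This is the minimum over $c$ of the right side of \eqref{det}.
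\end{proof}

The next lemma uses variation of parameters, as in subordinacy theory \cite{JL}.

\begin{lemma}\label{lemloc}
If $\det H_N(\xi)\le Q$, then $H_N(t)\ge c(Q)H_N(\xi)$ for all $t\in\bbT$ with $|t-\xi|\le2\pi/N$.
\end{lemma}

\begin{proof}
Put $X=H_N(\xi)$ and $S_n=T_n(\xi)X^{-1/2}$. Then $\sum_{n<N}\|S_n\|_F^2=2N$ and $\|S_n^{-1}\|=\|S_n\|/|\det S_n|\le\sqrt Q\,\|S_n\|$.

We have $B_n(t)=B_n(\xi)(1+\epsilon E)$, where $\epsilon=t/\xi-1$ and $E=\diag(1,0)$. Thus $T_n(t)X^{-1/2}=S_nV_n$, where
$$
V_0=1,\qquad V_{n+1}=(1+\epsilon S_n^{-1}ES_n)V_n .
$$
It follows that $\|V_n\|\le e^{4\pi\sqrt Q}$ for $n<N$. So the positive matrix $Y=X^{-1/2}H_N(t)X^{-1/2}$ has trace at most $2e^{8\pi\sqrt Q}$. Its determinant is at least $1/Q$, so $Y\ge c(Q)$.
\end{proof}

\section{Helson--Szeg\H o Theorem and a Muckenhoupt condition for transfer matrices}

\begin{proof}[Proof of Theorem \ref{thHS}]
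Let $\fA\in\HSz$, so that $w=e^{u+\tilde v}$ with $u\in L^\infty$ and $\|v\|_\infty<\pi/2$. For such a weight, $\int w\,dm\int w^{-1}dm$ and the norm of harmonic conjugation on $L^2(w^{-1}dm)$ are bounded in terms of $\|u\|_\infty$ and $\|v\|_\infty$ \cite[Ch.~IV]{Gar}. In particular $\tilde w\in L^2(w^{-1}dm)$, so $W\in L^1$.

Composition with an automorphism of $\bbD$ preserves this representation of $w$, up to a constant factor. It commutes with conjugation, up to an additive constant. Hence, for the harmonic measure $\mu$ of any $z\in\bbD$ and a suitable $c$,
$$
\int w\,d\mu\int w^{-1}d\mu\le C,\qquad \int(\tilde w-c)^2w^{-1}d\mu\le C\int w\,d\mu .
$$
By \eqref{det}, $\det P[W]$ is bounded in $\bbD$. By \eqref{upper},
\begin{equation}\label{point}
\sup_N\max_{\bbT}\det H_N<\infty .
\end{equation}

Let $I$ be an arc with center $\xi_0$ and $|I|=1/N$. Put $X=P[W](r_N\xi_0)$. Harnack's inequality and \eqref{upper} give $H_N\le CX$ on $I$. The function $N\mathbf 1_I$ is at most a constant times the Poisson kernel of $r_N\xi_0$. So for $M\ge N$
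$$
\langle H_M\rangle_I\le CP[W](r_Mr_N\xi_0)\le C'X,
$$
where the last step uses $1/N\le1-r_Mr_N\le2/N$. Thus $\langle\tr(H_M\adj H_N)\rangle_I\le C\det X$, and \eqref{M} follows from \eqref{trace}.

Conversely, let $Q$ be the supremum in \eqref{M}. By \eqref{trace},
\begin{equation}\label{2Q}
\langle\tr(H_M\adj H_N)\rangle_I\le2Q,\qquad M\ge N,\quad|I|=1/N .
\end{equation}
Take $N=1$. The Ces\`aro means of $\int|\varphi_n|^2dm$ are bounded. This integral is at least $\varphi_n^*(0)^2=\prod_{j<n}\rho_j^{-2}$, so $\fA\in\Sz$.

Now let $M\to\infty$ in \eqref{2Q}. Lemma \ref{lemW} and Fatou's lemma give
\begin{equation}\label{fatou}
\langle\tr(W\adj H_N)\rangle_I\le2Q .
\end{equation}
For $N=1$ this says that $W\in L^1$. By \eqref{W}, $|R|^2/w\in L^1$, and therefore $R\in L^1$. Since $R$ is of Smirnov class, $R\in H^1$. Hence $\sigma_s=0$.

By \eqref{2Q} with $M=N$, there is $\xi\in I$ such that $X=H_N(\xi)$ has $\det X\le Q$. Lemma \ref{lemloc} and \eqref{fatou} give $\tr(\langle W\rangle_I\adj X)\le C(Q)$. The left side is at least $2\sqrt{\det\langle W\rangle_I\det X}$, and $\det X\ge1$. By \eqref{det},
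$$
\langle w\rangle_I\langle w^{-1}\rangle_I\le\det\langle W\rangle_I\le C(Q)^2 .
$$
Every arc lies in an arc of length $1/N$ that is at most twice as long. So $w\in A_2$.
\end{proof}

The kernel $\cF_N$ is at least $cN$ on the arc of length $1/N$ centered at $1$, and at most $CN/(1+j^2)$ on the $j$-th adjacent arc. So in \eqref{M} we may replace the averages over arcs by the values of $\cF_N*\|T_{k,n}\|_F^2$.

\begin{corollary}\label{major}
Let $\{c_n\}\subset[0,1)$ be the coefficients of a matrix in $\HSz$. Then every sequence with $|a_n|\le c_n$ defines a matrix in $\HSz$. Moreover
\begin{equation}\label{feff}
\sup_N\sum_{i,j\ge N}c_ic_j\Big(1-\frac{|i-j|}N\Big)_+<\infty .
\end{equation}
\end{corollary}

\begin{proof}
For the sequence $\{-c_n\}$ and $k\le n$, the entries of $T_{k,n}$ are polynomials with nonnegative coefficients. These dominate the moduli of the corresponding coefficients for $\{a_n\}$. The Fourier coefficients of $\cF_N$ are nonnegative. So $\cF_N*\|T_{k,n}\|_F^2$ for $\{a_n\}$ is everywhere at most its value for $\{-c_n\}$ at $t=1$. This proves the first claim.

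For $\{-c_n\}$ the lower left entry dominates $\sum_{k\le j<n}c_jt^{j-k+1}$ coefficientwise. Letting $M\to\infty$ in \eqref{M} gives \eqref{feff}.
\end{proof}

Condition \eqref{feff} is Fefferman's criterion for a power series with nonnegative coefficients to be in $BMO$ \cite{SS}.

\section{Coulomb decay and explicit Helson--Szeg\H o criteria}

For critical decay the averaging in \eqref{M} can be removed.

\begin{theorem}\label{thC}
Let $\tau_n=O(1/n)$. Then $\fA\in\HSz$ if and only if there are $C$ and $\gamma\in[0,1/2)$ such that
\begin{equation}\label{expo}
\|T_{k,n}(t)\|\le C(n/k)^\gamma,\qquad1\le k\le n,\quad t\in\bbT .
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{l1} and the Cauchy--Schwarz inequality, $\|T_{k,n}\|\le C_0$ for $k\le n\le2k$.

Let $\fA\in\HSz$. We follow Datko's argument \cite{Dat}. Fix $t$ and put
$$
u(i,l)=2^{i-l}\|T_{2^i,2^l}(t)\|^2,\qquad0\le i\le l .
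$$
Apply \eqref{point} and \eqref{trace} with $N=M=2^{l+1}$, keeping only the terms with $n\ge2^l$. This gives $\sum_{i\le l}u(i,l)\le C_1$, uniformly in $l$ and $t$. Now sum the inequality $u(i,l)\le u(i,j)u(j,l)$ over $i\le j\le l$. We get $(l-i+1)u(i,l)\le C_1^2$. Thus $u(i,i+L)\le1/2$ for a fixed integer $L$. Submultiplicativity gives \eqref{expo} with $2\gamma=1-1/L$.

Assume \eqref{expo}. Since $2\gamma<1$, we have $\sum_{k<N}\|T_{k,N}\|^2\le CN$. Also $\|T_{k,n}\|\le\|T_{k,N}\|\,\|T_{N,n}\|$. So \eqref{M} will follow from
\begin{equation}\label{supn}
\Big\langle\sup_{n\ge N}\|T_{N,n}\|^2\Big\rangle_I\le C,\qquad|I|=1/N .
\end{equation}

Put $\beta_i=\log\|T_{2^iN,2^{i+1}N}\|\le\log C_0$. The lower right entry of this transfer matrix has modulus $\cosh\beta_i$ on $\bbT$. It has no zeros in $\overline\bbD$, and its value at the origin is the product of the corresponding $\rho_j^{-1}$. By Jensen's formula $\int\beta_i^2dm\le C2^{-i}/N$.

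Choose $\epsilon>0$ with $2\gamma+2\epsilon<1$, and let $E_i=\{\beta_i>2^{-\epsilon i}\}$. Then $|E_i|\le C2^{(2\epsilon-1)i}/N$, so almost every point lies in finitely many $E_i$. If $t\notin E_j$ for all $j>i$, then $\sup_n\|T_{N,n}(t)\|\le C2^{\gamma i}$. Hence
$$
\sup_{n\ge N}\|T_{N,n}\|^2\le C+C\sum_{i\ge0}2^{2\gamma i}\mathbf 1_{E_i}\quad\text{a.e.}
$$
Averaging over $I$ proves \eqref{supn}.
\end{proof}

\begin{corollary}\label{closed}
Consider the condition that, for some $\gamma<1/2$ and $C$,
\begin{equation}\label{half}
\sum_{k\le j<n}|a_j|\le\gamma\log\frac nk+C,\qquad1\le k\le n .
\end{equation}
\begin{itemize}
\item[(i)] If $\tau_n=O(1/n)$, then \eqref{half} implies $\fA\in\HSz$. If in addition $a_n\ge0$, the converse holds.
\item[(ii)] If $a_0\ge a_1\ge\dots\ge0$, then $\fA\in\HSz$ if and only if \eqref{half} holds.
\item[(iii)] If $\sum_{k\le j<n}j|a_j|^2\le A\log(n/k)+C$ for all $1\le k\le n$, with $A<1/4$, then $\fA\in\HSz$.
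\end{itemize}
\end{corollary}

\begin{proof}
Part (i) follows from Theorem \ref{thC} and \eqref{l1}, since $\artanh x=x+O(x^3)$. In (ii) either condition gives $a_n=O(1/n)$ by monotonicity; for $\fA\in\HSz$ use \eqref{feff}. So (i) applies. In (iii) we have $\tau_n=O(1/n)$, and the Cauchy--Schwarz inequality gives \eqref{half} for any $\gamma>\sqrt A$.
\end{proof}

\begin{remark}
The decay assumption in Theorem \ref{thC} cannot be relaxed. Let $h(n)\to\infty$ and $\gamma>0$, and fix an integer $\Lambda>e^{1/\gamma}$. Put $a_n=1/L_r$ for
$$
L_r\Lambda^j\le n<L_r\Lambda^j+L_r,\qquad1\le j\le r,\quad r\ge1,
$$
and $a_n=0$ otherwise. If the integers $L_r$ grow fast enough, then $a\in\ell^2$, $na_n\le h(n)$, and \eqref{half} and \eqref{expo} hold with this $\gamma$. But the sum in \eqref{feff} is at least $r/2$ for $N=L_r$. So $\fA\notin\HSz$.
\end{remark}

\section{Strong Szeg\H o Theorem and uniqueness in Inverse Scattering}

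Suppose that an outer function $D_1\in H^2$ gives the same scattering function as $D$. Then $G/D$ is real on $\bbT$ for a constant multiple $G$ of $D_1$. The following lemma locates the singularities of such quotients.

\begin{lemma}\label{mult}
Let $\fA\in\Sz$. Let $p_n$ be polynomials of degree at most $l$ such that, along a subsequence,
$$
p_n\to p,\qquad\tau_n\max_{\bbT}|p_n|^2\|T_n\|^2\to0 .
$$
Then $p=0$ a.e.\ with respect to $\sigma_s$. If $G\in H^2$ and $F=G/D$ is real a.e.\ on $\bbT$, then $pF$ is a polynomial of degree at most $l$.
\end{lemma}

\begin{proof}
By \eqref{vl}, $\|T_n\|^{-1}\le|\varphi_n|\le\|T_n\|$ on $\bbT$. So \eqref{sz} gives
$$
\int|p_n|^2d\sigma_s\le2\tau_n\max_{\bbT}|p_n|^2\|T_n\|^2\to0 ,
$$
which proves the first claim.

Put $e_n=D\varphi_n^*$. Since $F$ is real on $\bbT$,
\begin{equation}\label{key}
p_nG\varphi_n^*-p_n\overline{G\varphi_n^*}=2ip_nF\Im e_n .
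\end{equation}
Every complex number $\zeta$ satisfies $|\Im\zeta|\le|\zeta||\zeta-1|$. So the right side of \eqref{key} has modulus at most $2|G||p_n\varphi_n||e_n-1|$. By \eqref{sz} it tends to zero in $L^1$.

Take the Fourier coefficient of index $k>l$ in \eqref{key}. The second term on the left contributes nothing. The first contributes the $k$-th Taylor coefficient of $p_nG\varphi_n^*$. This tends to the $k$-th Taylor coefficient of $pF$, because $\varphi_n^*\to1/D$ locally uniformly in $\bbD$. Hence that coefficient vanishes.
\end{proof}

Taking $p_n=1$ and using \eqref{l1}, we get a test that applies to all of $\Sz$.

\begin{corollary}\label{carl}
If $\fA\in\Sz$ and $\liminf_n\tau_n\exp\big(2\sum_{j<n}|a_j|\big)=0$, then $\fA\in\Sz^{reg}$.
\end{corollary}

We call $\xi\in\bbT$ a \emph{bound state} if $\sum_n\|T_n(\xi)v\|^2<\infty$ for some $v\ne0$. The form $|x_1|^2-|x_2|^2$ is conserved, so $v$ must be a multiple of some $v_\lambda$. Thus $\xi$ is a bound state if and only if it is a mass point of some $\sigma_\lambda$. By the Julia--Carath\'eodory Theorem (\cite[Ch.~VI]{Sar}, \cite[Sect.~10.2]{Sim}) this happens if and only if
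\begin{equation}\label{bs}
\sigma(\{\xi\})>0\qquad\text{or}\qquad\int|t-\xi|^{-2}d\sigma(t)<\infty .
\end{equation}
Let $\varkappa(\xi)$ be the supremum of the integers $l\ge0$ for which $w/|t-\xi|^{2l}\in L^1$.

\begin{theorem}\label{thU}
Assume \eqref{Gamma}.
\begin{itemize}
\item[(i)] We have $\sum_{\varkappa(\xi)>0}(\varkappa(\xi)-\frac12)^2\le\Gamma$. In particular, $\Pi(z)=\prod_\xi(z-\xi)^{\varkappa(\xi)}$ is a polynomial of degree $d\le4\Gamma$.
\item[(ii)] The absolutely continuous Szeg\H o measures with the same scattering function as $\sigma$ are exactly the normalized measures
$$
C\,|q/\Pi|^2\,w\,dm,\qquad q(z)=(z-\zeta_1)\cdots(z-\zeta_d),\quad\zeta_j\in\bbT .
$$
\item[(iii)] $\fA\in\Sz^{reg}$ if and only if there are no bound states.
\end{itemize}
\end{theorem}

\begin{proof}
Summing over dyadic blocks in \eqref{Gamma} gives $\tau_N=O(N^{-1}\log N)$. We use the Strong Szeg\H o Theorem in the following form \cite[Ch.~6]{Sim}. For an absolutely continuous measure with $\log w=\sum c_kt^k\in H^{1/2}$,
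\begin{equation}\label{sst}
\sum_{k\ge1}k|c_k|^2=\sum_{n\ge0}(n+1)\log\rho_n^{-2}.
\end{equation}
Apply it to $|\varphi_N|^{-2}dm$, whose coefficients are $a_0,\dots,a_{N-1},0,0,\dots$. The function $L_N=\log(\varphi_N^*/\varphi_N^*(0))$ then has squared Dirichlet norm
$$
\mathcal E_N=\sum_{n<N}(n+1)\log\rho_n^{-2}\le(\Gamma+o(1))\log N .
$$
By the Cauchy--Schwarz inequality, for $z_j\in\bbD$ and real $x_j$,
\begin{equation}\label{bessel}
\Big(\sum_jx_j\Re L_N(z_j)\Big)^2\le\mathcal E_N\sum_{i,j}x_ix_j\log\frac1{|1-\bar z_iz_j|}.
\end{equation}
This plays the part of the almost orthogonality in \cite{KLS}. Note that $1\le\varphi_N^*(0)\le1/D(0)$.

\emph{Proof of} (i). Take distinct points $\xi_j$, finitely many, and integers $1\le l_j\le\varkappa(\xi_j)$. Put $x_j=l_j-\frac12$ and $z_j=r_M\xi_j$. Since $D/(z-\xi_j)^{l_j}\in H^2$, we have $|D(z_j)|\le CM^{-x_j}$.

Let $N=\lfloor M\log^2M\rfloor$. By \eqref{sz}, $|D(z_j)\varphi_N^*(z_j)-1|^2\le2M\tau_N\to0$. Hence $\Re L_N(z_j)\ge x_j\log M-C$. The double sum in \eqref{bessel} is $\sum x_j^2\log M+O(1)$. Letting $M\to\infty$ gives $\sum x_j^2\le\Gamma$. Finally, $l\le4(l-\frac12)^2$ for $l\ge1$.

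\emph{Construction of the multipliers.} Fix $B>\Gamma$ and an integer $K>32B$. Let $N$ be large and $r=r_N$. For $|\zeta|\ge1$ and $t\in\bbT$ we have $|rt-\zeta|^2\ge r|t-\zeta|^2$. The zeros of $\varphi_N^*$ lie outside $\overline\bbD$, so
$$
|\varphi_N(t)|\le r^{-N/2}|\varphi_N^*(rt)|\le Ce^{\Re L_N(rt)} .
$$
By \eqref{bessel} with one point, $|\varphi_N|\le CN^{\sqrt B}$ on $\bbT$. Off the set
$$
\Omega=\{t\in\bbT:\Re L_N(rt)\ge\tfrac14\log N\}
$$
we have $|\varphi_N|\le CN^{1/4}$.

Suppose that $\Omega$ contains $K$ points $\xi_j$ at mutual distances at least $2N^{-1/K}$. Use \eqref{bessel} with $x_j=1$ and $z_j=r\xi_j$. The double sum is at most $2K\log N$, so $(K/4)^2\le2KB$. This contradicts the choice of $K$. Therefore $\Omega$ lies within distance $2N^{-1/K}$ of fewer than $K$ points $\xi_j\in\bbT$.

Fix an integer $l\ge K\sqrt B$. The polynomial $\prod_j(z-\xi_j)^l$ is bounded on $\bbT$ and is $O(N^{-\sqrt B})$ on $\Omega$. So its product with $\varphi_N$ is $O(N^{1/4})$ on $\bbT$.

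Do the same for the coefficients $-a_n$, and let $p_N$ be the product of the two polynomials. By \eqref{vl}, $\|T_N\|_F^2=|\varphi_N^{1}|^2+|\varphi_N^{-1}|^2$, the superscripts being the values of $\lambda$. Hence
$$
\tau_N\max_{\bbT}|p_N|^2\|T_N\|^2=O(N^{-1/2}\log N).
$$
Along a subsequence the $p_N$ have constant degree and converge to a monic polynomial $p$ with all zeros on $\bbT$. Lemma \ref{mult} applies. In particular, $\sigma_s$ has finite support, which recovers the theorem of \cite{Dam}.

\emph{Proof of} (ii). Let $D_1$ belong to another solution, and let $F$ be the constant multiple of $D_1/D$ that is real on $\bbT$. By Lemma \ref{mult}, $F$ is rational, finite at infinity, and has poles only on $\bbT$. Since $F\in L^2(w\,dm)$, a pole at $\xi$ has order at most $\varkappa(\xi)$. So $F=q/\Pi$ with $\deg q\le d$.

The function $F$ has no zeros in $\bbD$. By reflection it has none outside $\overline\bbD$, including infinity. Thus $\deg q=d$ and all zeros of $q$ lie on $\bbT$.

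Conversely, for such $q$ the function $qD/\Pi$ is outer and lies in $H^2$. A constant multiple of $q/\Pi$ is real on $\bbT$. So the scattering function is unchanged.

\emph{Proof of} (iii). By (ii), $\fA\in\Sz^{reg}$ if and only if $\sigma_s=0$ and $d=0$. Since $\sigma_s$ has finite support, this says that \eqref{bs} fails at every point.
\end{proof}

\begin{corollary}
Assume \eqref{Gamma}. If $\sum_n\exp(-2\sum_{j<n}|a_j|)=\infty$, in particular if $\Gamma<1/4$, then $\fA\in\Sz^{reg}$. For $a_n\ge0$ the divergence of this series is also necessary.
\end{corollary}

\begin{proof}
Use $\|T_nv\|\ge\|v\|/\|T_n\|$ and \eqref{l1}. If $a_n\ge0$, equality holds in both for $t=1$ and $v=v_1$. Finally, the Cauchy--Schwarz inequality gives $\sum_{j<n}|a_j|\le(\sqrt\Gamma+o(1))\log n$.
\end{proof}

\begin{remark}
The weight $|1-t|^{2\gamma}$ has $a_n=-\gamma/(n+1+\gamma)$ and $\Gamma=\gamma^2$. Here $\varkappa(1)\ge l\ge1$ exactly when $\gamma>l-\frac12$. So the inequality in Theorem \ref{thU}(i) is sharp. So is the constant $1/4$, both here and in Corollary \ref{closed}.
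\end{remark}

\begin{proposition}\label{sharp}
Let $\omega(N)\to\infty$. There is a matrix $\fA\in\Sz$ with $\sigma_s=0$, without bound states, and with $\sum_{n<N}n|a_n|^2\le\omega(N)\log N$ for large $N$, whose inverse scattering problem has an infinite-dimensional family of solutions.
\end{proposition}

\begin{proof}
Take integers $k_1\ge2$ and $k_{j+1}\ge2^jk_j$. Let $\nu$ be the distribution of $\exp(i\sum\epsilon_j2^{-k_j})$, where the $\epsilon_j\in\{0,1\}$ are independent fair digits. Let $K$ be its support and $\delta(z)=\dist(z,K)$. Put $n_k=2^{\#\{j:\,k_j\le k\}}$, so that $n_{k+2}\le2n_k$.

The set $K$ is covered by $n_k$ arcs of angular length $2^{-k}$, and every arc of this length has $\nu$-measure at most $C/n_k$. No two consecutive binary digits equal $1$. So every arc contains a subarc of comparable length that misses $K$.

Put $\ell_k=\sum_jk_{j+1}^{-1}\min(1,2^{k_{j+1}-k})$. Then
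$$
\ell_k\ge\ell_{k+1}\ge\tfrac12\ell_k,\qquad\sum_k\ell_k=\infty,\qquad\sum_k\frac{\ell_k}{n_k}\le\sum_j\Big(\frac{k_j}{k_{j+1}}+C2^{-j}\Big)<\infty .
$$
Define $\phi$ on $(0,2]$ by $\phi(2^{-k})=2^{-k}\ell_k$, with $\log\phi(r)$ linear in $\log r$ in between. Then $1\le r\phi'/\phi\le2$. Let $d\sigma=w\,dm$, where $w=c\,\phi(\delta)$ and $c$ normalizes. The sets $S_k=\{t\in\bbT:2^{-k-1}<\delta(t)\le2^{-k}\}$ satisfy $|S_k|\le Cn_k2^{-k}$, so $\log w\in L^1$.

For $\xi\in K$, the subarcs missing $K$ give $\int w|t-\xi|^{-2}dm\ge c'\sum\ell_k=\infty$. For $\xi\notin K$ the integral obviously diverges. So there are no bound states.

The function $F(z)=i\int\frac{t+z}{t-z}d\nu(t)$ is outer, nonconstant, and real on $\bbT\setminus K$. On $S_k$ we have $|F|\le C\sum_{i\le k}2^i/n_i\le C2^k/n_k$. Hence
$$
\int|F|^2w\,dm\le C\sum\ell_k/n_k<\infty ,
$$
and a multiple of $|F|^2w$ is another solution. The same holds when $\nu$ is multiplied by any bounded positive function.

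It remains to estimate the coefficients. The Toeplitz determinant $\Delta_N(w)$ of order $N$ satisfies
$$
\log\Delta_N(w)-N\int\log w\,dm=\sum_n\min(n+1,N)\log\rho_n^{-2}.
$$
Let $N\le2^k<2N$ and $w_N=c\,\phi(\max(\delta,2^{-k}))\ge w$. Then $\Delta_N(w)\le\Delta_N(w_N)$. Apply the last identity to both weights, and \eqref{sst} to $w_N$. This gives
$$
\sum_{n<N}n|a_n|^2\le N\int\log\frac{w_N}w\,dm+\sum_{j\ge1}j\,\big|\widehat{\log w_N}(j)\big|^2 .
$$
The first term is at most $C2^k\sum_{i\ge k}(i-k+1)n_i2^{-i}\le Cn_k$. The formula for $w_N$ makes sense in $\bbD$. By the Dirichlet principle, the second term is at most
$$
C\iint_{\delta>2^{-k}}\delta^{-2}\,dx\,dy\le C\sum_{i\le k}n_i\le Ckn_k .
$$
These constants are absolute. So it suffices to let the $k_j$ grow fast enough.
\end{proof}

\section{Nehari Theorem and failure of the linear criterion}

\begin{theorem}\label{thN}
For every $\epsilon>0$ there are two sequences of Verblunsky coefficients, $\{a_n\}$ and $\{a_n'\}$, with the following properties. Both measures are absolutely continuous, with continuous densities satisfying $|\log w|<\epsilon$. Moreover:
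\begin{itemize}
\item[(i)] $\sum a_nz^n$ belongs to the disk algebra and has norm less than $\epsilon$, but $\{a_n/2\}$ does not define a matrix in $\HSz$;
\item[(ii)] $\sum a'_nz^n\notin BMO$.
\end{itemize}
\end{theorem}

The construction uses the fact that a small sequence can have a large scattering phase. This effect is also behind the counterexamples in \cite{MTT,Den}.

For a finite sequence $c=(c_0,\dots,c_{n-1})$, let $T[c]$ be its transfer matrix. Put $\ell[c]=\log\|T[c]\|$ and $\hat c(t)=\sum c_kt^k$. The function $\ell$ is subadditive under concatenation. Let $\cR(\theta)=\diag(e^{-i\theta},e^{i\theta})$. Then
\begin{equation}\label{rot}
T[c]\,\cR(\theta)=\cR(\theta)\,T[e^{-2i\theta}c].
\end{equation}
On $\bbT$ we can write $T[c]=\diag(t^n,1)\left[\begin{smallmatrix}\bar\alpha&\bar\beta\\ \beta&\alpha\end{smallmatrix}\right]$, with $|\alpha|^2-|\beta|^2=1$ and $|\beta|=\sinh\ell[c]$. If $\|c\|_1\le h\le1/2$, expanding the product gives
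$$
\beta=-t\hat c+O(h^3),\qquad\arg\alpha=\Im\sum_{j<k}c_k\bar c_jt^{k-j}+O(h^4).
$$
In particular,
\begin{equation}\label{cubic}
\ell[c]\le|\hat c|+Ch^3 .
\end{equation}

\begin{lemma}\label{shift}
For $\theta\ge0$ and $\eta>0$ there is a finite sequence $c$ such that $\|c\|_2\le\eta$, $\|\hat c\|_\infty\le\eta$, and, for all $\kappa\in[0,1]$,
$$
\|\ell[\kappa c]\|_\infty\le\eta,\qquad\|T[\kappa c](1)-\cR(\kappa^2\theta)\|\le\eta .
$$
\end{lemma}

\begin{proof}
Consider the loop $u_k=hL^{-1}e^{2\pi ik/L}$, $0\le k<L$. Summing geometric series, we find $\hat u(1)=0$ and, for $|x|\le\pi$,
$$
|\hat u(e^{ix})|\le Ch\min\big(L|x|,(L|x|)^{-1}\big),\qquad\Im\sum_{j<k}u_k\bar u_j=\frac{h^2}{2L}\cot\frac\pi L .
$$
Let $c$ be the concatenation of the loops with $L=4,8,\dots,2^{J+1}$, where $h^2=2\pi\theta/J$. Then $\|c\|_2\le h$, and the sum of the $|\hat u|$ is at most $Ch$ on $\bbT$. By \eqref{cubic}, $\ell[\kappa c]\le Ch+CJh^3$.

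At $t=1$ each loop, multiplied by $\kappa$, has transfer matrix $\cR(\frac{\kappa^2h^2}{2L}\cot\frac\pi L)+O(h^3)$. These angles add up to $\kappa^2\theta+O(h^2)$. Since $Jh^3=2\pi\theta h$, it suffices to take $J$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thN}]
Let $\mu$ be a small negative power of $2$. Take $\mu^{-4}$ numbers $\pm\mu^5$ with Rudin--Shapiro signs. Their polynomial has modulus at most $\sqrt2\mu^3$ on $\bbT$. Repeat this group $\mu^{-2}$ times to get a real sequence $x$ of length $K=\mu^{-6}$.

For a sequence $y$, let $y^L$ be obtained by replacing each $y_j$ with $L$ entries equal to $y_j/L$. Apply \eqref{cubic} to each group. For all $L$ we get
\begin{equation}\label{signal}
\|x\|_1=1/\mu,\qquad\|\hat x\|_\infty\le C\mu,\qquad\|\ell[x^L]\|_\infty\le C\mu .
\end{equation}

Let $y_j=\pm x_j$, and let angles $\theta_j\ge0$ be given, $0\le j<K$. Choose sequences $c^{(j)}$ by Lemma \ref{shift} for these angles, with a tolerance $\eta$ that is very small in terms of $\mu$. Pad them with zeros to a common length $l$. Form a block $b$ by inserting $c^{(j)}$ into $y^L$ after the $j$-th run of $L$ equal entries. Then
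$$
\hat b(t)=\hat y(t^{L+l})\,\frac1L\sum_{k<L}t^k+O(K\eta).
$$
So for small $\eta$
\begin{equation}\label{lin}
\|b\|_2\le\mu,\qquad\|\hat b\|_\infty\le\|\hat y\|_\infty+\mu,\qquad|\hat b(1)-\hat y(1)|\le\mu .
\end{equation}

Let $\kappa\in\{\frac12,1\}$. Choose $\delta>0$, independent of $L$, such that every $T[\kappa c^{(j)}](t)$ is within $2\eta$ of $\cR(\kappa^2\theta_j)$ for $|t-1|\le\delta$. For such $t$, replacing these matrices by the rotations changes $T[\kappa b]$ by at most $e^{2/\mu}((1+2\eta)^K-1)$. This is at most $\mu$ for small $\eta$. Moving the rotations to the left by \eqref{rot}, we obtain
\begin{equation}\label{near}
\big|\ell[\kappa b]-\ell[\kappa\tilde y^L]\big|\le\mu\quad\text{for }|t-1|\le\delta,\qquad
\tilde y_j=y_j\exp\Big(-2i\kappa^2\sum_{k<j}\theta_k\Big).
\end{equation}
For $|t-1|>\delta$ apply \eqref{cubic} to each run separately. If $L$ is large,
\begin{equation}\label{far}
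\ell[\kappa b]\le K\Big(\frac{2\mu^5}{L\delta}+C\mu^{15}+\eta\Big)\le C\mu .
\end{equation}

We now make two choices. In both, $\theta_j=0$ unless $x_{j+1}=-x_j$.

For (i), take $y=x$, and $\theta_j=2\pi$ at the sign changes. If $\kappa=1$, then $\tilde y=x$. If $\kappa=\frac12$, then $\tilde y=\pm|x|$. By \eqref{signal}--\eqref{far} and the case of equality in \eqref{l1},
$$
\|\ell[b]\|_\infty\le C\mu,\qquad\|\hat b\|_\infty\le C\mu,\qquad\ell[b/2](1)\ge\frac1{2\mu}-\mu .
$$
For (ii), take $y=|x|$, and $\theta_j=\pi/2$ at the sign changes. If $\kappa=1$, then $\tilde y=\pm x$. So
$$
\|\ell[b]\|_\infty\le C\mu,\qquad|\hat b(1)|\ge\frac1\mu-\mu .
$$

In either case, construct blocks $b^{(i)}$ for parameters $\mu_i$ with $\sum\mu_i$ small. Choose $N_i$ at least the length of $b^{(i)}$, with $N_{i+1}\ge4N_i$. Place $b^{(i)}$ at the indices starting from $2N_i$, and put zeros elsewhere. The resulting sequence is square summable.

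Zero coefficients give unitary factors. Hence $\log|\varphi_{3N_i}|$ converges uniformly on $\bbT$, to a limit of modulus at most $C\sum\mu_i$. Since $|\varphi_n|^{-2}dm\to d\sigma$ weakly, $\sigma$ has a continuous density with $|\log w|<\epsilon$.

In case (i) the series of blocks converges uniformly, which gives the claim about $\sum a_nz^n$. For the sequence $\{a_n/2\}$ and indices $N_i\le k<2N_i$, $3N_i\le n<4N_i$, we have $\log\|T_{k,n}(1)\|=\ell[b^{(i)}/2](1)\to\infty$. By \eqref{trace}, $\det H_{4N_i}(1)\to\infty$. So \eqref{point} fails, and this matrix is not in $\HSz$.

In case (ii), pair $\sum a'_nt^n$ with $(t^{2N_i}+t^{3N_i})\cF_{N_i}$, which has $H^1$ norm at most $2$. The result is the sum of the entries of $b^{(i)}$, and it is unbounded. So $\sum a_n'z^n\notin BMO$.
\end{proof}

\end{document}
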